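\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Orb}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propmain}{Proposition \ref{prop:main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title{A Short Proof of Lehnert's Theorem on the Critical Exponent of Veech Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-4em}

\begin{abstract}\small
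Lehnert showed that the infinitely generated Veech groups which Hubert and Schmidt obtain from coverings of L-shaped surfaces have critical exponent strictly between $\frac12$ and $1$. We give a short proof. If the stabilizer of a point of a Veech surface has critical exponent $1$, integration by parts produces an invariant mean on the orbit of the point. If the orbit is infinite, two parabolic elements and the triangle inequality show that it is a union of two null sets, which is absurd. The argument applies to every Veech surface. It uses no explicit formulas for affine maps and no estimates on graphs.
\end{abstract}
\tableofcontents

\addsec{Introduction}
A \emph{translation surface} $X$ is a closed connected surface made from finitely many plane polygons whose sides are identified in pairs by translations. The derivatives of its affine homeomorphisms form a discrete subgroup $\SL(X)$ of $\SL_2(\RR)$, the \emph{Veech group}. When this group is a lattice, $X$ is a \emph{Veech surface}. The \emph{critical exponent} $\delta$ of a discrete group measures the growth of its orbits in the hyperbolic plane. It is at most $\frac12$ for elementary groups and equals $1$ for lattices.

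Hubert and Schmidt (\cite{HS}) constructed infinitely generated Veech groups from coverings of Veech surfaces branched at a non-periodic connection point. (These terms are recalled in Section~\ref{sec:background}.) Their construction applies to the L-shaped primitive Veech surfaces $L_{D,\epsilon}$ of genus $2$, where $D$ is a non-square discriminant; see \cite{McM05} and \cite[Section~1]{Leh}. The purpose of this paper is to simplify the proof of the main result of Lehnert (\cite{Leh}):

\begin{thmA}
Let $Y$ be an affine covering of $L_{D,\epsilon}$, with $D$ not a square, branched at the singularity and at one non-periodic connection point. Then $\SL(Y)$ is infinitely generated and $\frac12<\delta(\SL(Y))<1$. In particular, Veech groups with these properties exist.
\end{thmA}

The difficult part is the upper bound. Lehnert computes the horizontal and vertical multitwists on three families of surfaces and proves a series of growth lemmas for an arithmetic complexity of points. With these he prunes the Schreier graph of the orbit to a forest with positive Cheeger constant. He then passes from the graph to the hyperbolic Laplacian, using the discrete Cheeger inequality and a spectral estimate adapted from Roblin and Tapie (\cite{RT}). Results of this last kind go back to Brooks (\cite{Bro}), and a general version is now available from Ballmann, Matthiesen and Polymerakis (\cite{BMP}). The upper bound also follows from a much stronger theorem of Solan (\cite{Sol}): in genus $g$, a Veech group that is not a lattice has $\delta\le 1-\varepsilon_g$ for some $\varepsilon_g>0$. That proof rests on the measure classification of Eskin and Mirzakhani.

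We use none of these results. Theorem~A will be deduced from the following statement on the stabilizer $\SL(X;P)$ of a point $P$.

\begin{propmain}
Let $P$ be a non-periodic point of a Veech surface $X$. Then $\delta(\SL(X;P))<1$. If $P$ is a connection point, then also $\delta(\SL(X;P))>\frac12$.
\end{propmain}

The proof has two steps. First, $\delta=1$ forces an invariant mean on the orbit of $P$ (Proposition~\ref{prop:mean}). This is essentially a special case of \cite{BMP}, but here it is obtained directly from the Elstrodt--Patterson--Sullivan formula by integration by parts. Second, an infinite orbit has no invariant mean (Proposition~\ref{prop:nomean}). In suitable integer coordinates every affine map is linear up to a bounded error. A mean ignores finite sets, so the errors never have to be computed. One inequality then replaces the growth lemmas and all of the graph theory. We obtain no numerical bound for $1-\delta$.

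The plan of proving non-amenability of the orbit, and of measuring its points arithmetically, is Lehnert's. Our second step adapts the classical ping-pong proof that $\ZZ^2\setminus\{0\}$ has no $\SL_2(\ZZ)$-invariant mean, an argument familiar from relative property~(T) (see \cite{Sha}). Averaging functionals that vanish on divergences, as in our first step, are a standard device on open manifolds (see \cite{Roe}).

Section~\ref{sec:background} collects the background on translation surfaces. The two steps are carried out in Sections~\ref{sec:exponent} and~\ref{sec:orbits}, and they are combined in Section~\ref{sec:conclusion}.

\section{Background on Veech Surfaces and Their Coverings}\label{sec:background}

\subsection{Basic Definitions}
The vertices of the polygons give a finite non-empty set $S(X)\subset X$ of \emph{singularities}, which contains all cone points. The \emph{holonomy} of a path in $X$ is the integral of $(dx,dy)$ along it. This vector of $\RR^2$ depends only on the homotopy class of the path with fixed endpoints.

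Let $\Aff(X)$ be the group of orientation-preserving homeomorphisms of $X$ that preserve $S(X)$ and are affine in the translation charts. The derivative $g\mapsto Dg$ maps $\Aff(X)$ onto $\SL(X)$ with finite kernel. For $P\in X$ we write $\SL(X;P)$ for the image of the stabilizer of $P$. The point $P$ is \emph{non-periodic} if its $\Aff(X)$-orbit is infinite. A \emph{saddle connection} is a straight segment that meets $S(X)$ exactly in its endpoints. A non-singular point $P$ is a \emph{connection point} if every straight segment from a singularity to $P$, with no singularity in its interior, extends to a saddle connection.

\begin{prop}[\cite{Vee}]\label{prop:veech}
On a Veech surface $X$, the direction of every saddle connection is fixed by a parabolic element of $\SL(X)$. In particular, $\SL(X)$ contains two parabolic elements with different fixed directions.
\end{prop}

\subsection{The Construction of Hubert and Schmidt}

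\begin{prop}[\cite{HS}, Proposition 1 and its proof]\label{prop:HS}
If $P$ is a non-periodic connection point of a Veech surface $X$, then $\SL(X;P)$ is infinitely generated, non-elementary, and contains parabolic elements.
\end{prop}

Such points exist on every $L_{D,\epsilon}$. Indeed, all non-singular points with coordinates in $\QQ(\sqrt D)$ are connection points (\cite[Section~3.2]{HS} with \cite[Theorem~A.1]{McM03}), and only the six Weierstrass points are periodic (\cite[Theorem~5.1]{Moe}).

An \emph{affine covering} $p\colon Y\to X$ is a finite branched covering that is affine in the translation charts. When its branch points lie in $S(X)\cup\{P\}$, we take $S(Y)=p^{-1}(S(X)\cup\{P\})$. Two discrete groups are \emph{commensurable} if they have conjugate subgroups of finite index. The theorem of Gutkin and Judge, applied to $X$ with $P$ added to its singularities, reads as follows.

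\begin{prop}[\cite{GJ}, Theorem 4.9]\label{prop:GJ}
For such a covering, $\SL(Y)$ and $\SL(X;P)$ are commensurable.
\end{prop}

\begin{rem}
In Theorem~A the group $\SL(Y)$ stays the same if only the cone points of $Y$ are counted as singularities. After a linear change of $Y$, we may assume that $p$ is a translation covering of $X=L_{D,\epsilon}$. If a surface has a translation covering onto a primitive surface of genus at least $2$, then this is, up to isomorphism, its only translation covering onto a primitive surface (\cite[Theorem~2.6 and its proof]{Moe}). For any orientation-preserving affine homeomorphism $f$ of $Y$, compare $p$ with the translation covering $p\circ f\colon Y\to (Df)^{-1}X$. We obtain $p\circ f=\bar f\circ p$ for an affine homeomorphism $\bar f$ of $X$. This map fixes the unique cone point and permutes the branch points, so it fixes $P$. Hence $f$ preserves $p^{-1}(S(X)\cup\{P\})$.
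\end{rem}

\section{Critical Exponent and Invariant Means}\label{sec:exponent}

\subsection{The Critical Exponent}
Let $\rho$ be the hyperbolic distance on the upper half plane $\HH$. For a discrete group $\Pi<\SL_2(\RR)$ put
\[
\delta(\Pi)=\inf\Bigl\{s>0 \Bigm| \sum_{\gamma\in\Pi}e^{-s\rho(i,\gamma i)}<\infty\Bigr\}.
\]
Comparing areas of discs gives $\delta(\Pi)\le1$. By the triangle inequality, the series changes by a bounded factor if we move the base point or sum over a coset of $\Pi$. Thus commensurable groups have the same critical exponent. We need two classical results.

\begin{prop}[\cite{Bea}, \cite{Pat}]\label{prop:beardon}
A non-elementary discrete group with a parabolic element has critical exponent greater than $\frac12$.
\end{prop}

\begin{prop}[Elstrodt--Patterson--Sullivan; \cite{Sul}, Theorem 2.17]\label{prop:EPS}
Let $\Pi$ be discrete and torsion-free with $\delta(\Pi)\ge\frac12$, and let $N=\Pi\backslash\HH$. Then
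\[
\inf\bigl\{\|\nabla f\|_2^2 \bigm| f\in C_c^\infty(N),\ \|f\|_2=1\bigr\}=\delta(\Pi)\bigl(1-\delta(\Pi)\bigr).
\]
\end{prop}

\subsection{From Hyperbolic Surfaces to Invariant Means}

\begin{defi}
Let a group $G$ act on a set $\Orb$. An \emph{invariant mean} is a finitely additive probability measure $m$, defined on all subsets of $\Orb$, such that $m(gE)=m(E)$ for all $g\in G$ and $E\subset\Orb$.
\end{defi}

\begin{prop}\label{prop:mean}
Let $P$ be a point of a Veech surface $X$ with $\delta(\SL(X;P))=1$. Then the orbit $\Orb$ of $P$ under $G=\Aff(X)$ has an invariant mean.
\end{prop}

\begin{proof}
Through the derivative, $G$ acts on $\HH$ properly discontinuously by isometries. Put $\Pi=\SL(X;P)$. All functions and vector fields below are real and smooth. Length, area and divergence refer to the hyperbolic metric.

\medskip
\emph{Step 1: a functional that vanishes on divergences.} By Selberg's lemma the lattice $\SL(X)$ has a torsion-free subgroup of finite index. Let $\Pi_0$ be its intersection with $\Pi$, and let $N=\Pi_0\backslash\HH$. Since $\delta(\Pi_0)=1$, Proposition~\ref{prop:EPS} gives $f_n\in C_c^\infty(N)$ with $\|f_n\|_2=1$ and $\|\nabla f_n\|_2\to0$. Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. For a bounded $\Pi$-invariant function $u$ on $\HH$ set
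\[
L(u)=\lim_{n\to\omega}\int_N u\,f_n^2 .
\]
Then $L$ is linear and monotone, and $L(1)=1$. If $W$ is a bounded $\Pi$-invariant vector field with bounded divergence, then
\[
\Bigl|\int_N f_n^2\dv W\Bigr|=\Bigl|\int_N 2f_n\langle\nabla f_n,W\rangle\Bigr|\le 2\,\|W\|_\infty\|\nabla f_n\|_2\longrightarrow0,
\]
and therefore
\begin{equation}\label{eq:div}
L(\dv W)=0 .
\end{equation}

\emph{Step 2: an invariant measure on the orbit.} For $E\subset\Orb$ and a compactly supported function or vector field $\phi$ on $\HH$, consider the sum of pull-backs
\[
\phi_E=\sum_{\gamma\in G,\ \gamma P\in E}\gamma^*\phi .
\]
By proper discontinuity the sum is locally finite, and the number of non-zero terms at a point is uniformly bounded. So $\phi_E$ is smooth and bounded. It is $\Pi$-invariant, because the index set is invariant under right multiplication by the stabilizer of $P$. Substituting $g\gamma$ for $\gamma$ shows that $\phi_{gE}=(g^*\phi)_E$ for $g\in G$.

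Take a function $\psi\ge0$ in $C_c^\infty(\HH)$ and define
\[
m(E)=L(\psi_E).
\]
This set function is finite, non-negative and finitely additive. For $g\in G$, the function $g^*\psi-\psi$ has compact support and integral zero. By the Poincar\'e lemma with compact supports, it equals $\dv W$ for a compactly supported vector field $W$. Now \eqref{eq:div} gives
\[
m(gE)-m(E)=L\bigl((\dv W)_E\bigr)=L\bigl(\dv (W_E)\bigr)=0 .
\]

\emph{Step 3: a choice of $\psi$ with $m(\Orb)>0$.} The quotient $G\backslash\HH$ is the union of a compact set and finitely many disjoint cusps. Each cusp is a quotient of $\{x+iy\mid y>1\}$ by a horizontal translation. There the vector field $-y\,\partial_y$ has length $1$ and divergence $y^2\partial_y(-y^{-1})=1$. Multiply it by a function of $y$ that is $0$ for $y\le2$ and $1$ for $y\ge3$, extend by zero outside the cusps, and lift to $\HH$. We obtain a bounded $G$-invariant vector field $Z$ such that $1-\dv Z$ is bounded and vanishes outside $GK$ for some compact $K\subset\HH$.

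Choose $\psi\ge 0$ in $C_c^\infty(\HH)$ with $\psi\ge1-\dv Z$ on $K$. Then $\psi_{\Orb}=\sum_{\gamma\in G}\gamma^*\psi\ge1-\dv Z$ on all of $\HH$, and \eqref{eq:div} yields
\[
m(\Orb)\ge L(1-\dv Z)=1 .
\]
Thus $m/m(\Orb)$ is an invariant mean.
\end{proof}

\section{Orbits of the Affine Group}\label{sec:orbits}
In this section $P$ is a non-periodic point of a Veech surface $X$, and $\Orb$ is its orbit under $G=\Aff(X)$.

\subsection{Integer Coordinates on an Orbit}

\begin{lem}\label{lem:coordinates}
There are a finitely generated $\SL(X)$-invariant subgroup $\Lambda<\RR^2$ and a finite-to-one map $v\colon\Orb\to\Lambda$ such that, for each $g\in G$, the set
\[
\{\,v(gQ)-Dg\cdot v(Q)\mid Q\in\Orb\,\}
\]
is finite.
\end{lem}

\begin{proof}
For $Q\in\Orb$ choose a shortest path $\sigma_Q$ from $S(X)$ to $Q$, and let $v(Q)$ be its holonomy. The path is a straight segment, and only finitely many rays leave $S(X)$ in a given direction. So $v$ is finite-to-one.

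Go along $\sigma_{gQ}$ and return along $g(\sigma_Q)$. This path has both endpoints in $S(X)$, holonomy $v(gQ)-Dg\cdot v(Q)$, and length at most $(1+\|Dg\|)\diam X$. Since $X$ is compact, paths of bounded length with endpoints in $S(X)$ fall into finitely many homotopy classes. This proves that the set in the statement is finite.

It also shows that this set lies in the group $\Lambda_0$ of holonomies of classes in $H_1(X,S(X);\ZZ)$. The group $\Lambda_0$ is finitely generated, is $\SL(X)$-invariant, and spans $\RR^2$. Hence the ring $R$ of real $2\times2$ matrices $M$ with $M\Lambda_0\subset\Lambda_0$ contains $\SL(X)$ and embeds in $\End(\Lambda_0)$. In particular $R$ is finitely generated as an additive group. Therefore $\Lambda=\Lambda_0+R\cdot v(P)$ is finitely generated and $\SL(X)$-invariant, and it contains every $v(gP)\in Dg\cdot v(P)+\Lambda_0$.
\end{proof}

\subsection{The Action of Two Parabolic Elements}

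\begin{prop}\label{prop:nomean}
The orbit $\Orb$ has no invariant mean.
\end{prop}

\begin{proof}
Square the two parabolic elements of Proposition~\ref{prop:veech} and use their fixed directions as coordinate axes. This gives $A,B\in G$ with
\[
DA=\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix},\qquad DB=\begin{pmatrix}1&\beta\\ 0&1\end{pmatrix},\qquad \alpha\beta\neq0 .
\]
Take $v$ and $\Lambda$ from Lemma~\ref{lem:coordinates}. Write $v(Q)=(x(Q),y(Q))$, and let $\Lambda_x,\Lambda_y<\RR$ be the two coordinate projections of $\Lambda$. Since $DA-I$ and $DB-I$ map $\Lambda$ into itself, we have $\alpha\Lambda_x\subset\Lambda_y$ and $\beta\Lambda_y\subset\Lambda_x$. Thus $\Lambda_x$ and $\Lambda_y$ are free abelian of the same finite rank $d$. Identify each of them with $\ZZ^d$, and let $\|\cdot\|$ be the $\ell^1$-norm of $\ZZ^d$. Balls for this norm are finite sets. Multiplication by $\alpha$ and by $\beta$ is given by non-singular $d\times d$ matrices, so there is $c>0$ with
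\[
\|\alpha x\|\ge c\|x\|\quad(x\in\Lambda_x),\qquad \|\beta y\|\ge c\|y\|\quad(y\in\Lambda_y).
\]
The orbit is the union of the two sets
\[
U=\{Q\in\Orb\mid \|y(Q)\|\le\|x(Q)\|\},\qquad V=\{Q\in\Orb\mid \|x(Q)\|\le\|y(Q)\|\}.
\]

We claim that $U\cap A^{-k}U$ is finite for every integer $k\ge3/c$. Suppose that $Q$ and $A^kQ$ both lie in $U$, and write $v(Q)=(x,y)$. By Lemma~\ref{lem:coordinates}, $v(A^kQ)$ differs from $(x,\,y+k\alpha x)$ by one of finitely many elements of $\Lambda$. So $A^kQ\in U$ gives $\|y+k\alpha x\|\le\|x\|+C_k$, with $C_k$ independent of $Q$. Consequently
\[
3\|x\|\le\|k\alpha x\|\le\|y+k\alpha x\|+\|y\|\le2\|x\|+C_k .
\]
Hence $\|y\|\le\|x\|\le C_k$. Since $v$ is finite-to-one, the claim follows.

Suppose now that $m$ is an invariant mean. All points of the infinite orbit $\Orb$ have the same mass, so finite sets have mass zero. Fix an integer $k\ge3/c$. By the claim, applied to the positive multiples of $k$, the sets $U,A^kU,A^{2k}U,\dots$ have pairwise finite intersections. They all have mass $m(U)$, so $n\cdot m(U)\le1$ for every $n$. Thus $m(U)=0$. The same argument with $B$, and with the coordinates exchanged, gives $m(V)=0$. This contradicts $m(U\cup V)=1$.
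\end{proof}

\section{Veech Groups with Intermediate Critical Exponent}\label{sec:conclusion}

\begin{prop}\label{prop:main}
Let $P$ be a non-periodic point of a Veech surface $X$. Then $\delta(\SL(X;P))<1$. If $P$ is a connection point, then also $\delta(\SL(X;P))>\frac12$.
\end{prop}

\begin{proof}
The exponent is at most $1$. If it were equal to $1$, the orbit of $P$ would have an invariant mean by Proposition~\ref{prop:mean}, contrary to Proposition~\ref{prop:nomean}. The lower bound follows from Propositions~\ref{prop:HS} and~\ref{prop:beardon}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $P$ be the non-periodic connection point at which $Y\to L_{D,\epsilon}$ is branched. The group $\SL(L_{D,\epsilon};P)$ is infinitely generated by Proposition~\ref{prop:HS}, and its critical exponent lies strictly between $\frac12$ and $1$ by Proposition~\ref{prop:main}. Both properties are invariant under commensurability, so they pass to $\SL(Y)$ by Proposition~\ref{prop:GJ}.

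For the existence statement, choose such a point $P$ as in Section~\ref{sec:background}. Slit two copies of $L_{D,\epsilon}$ along a shortest segment from the singularity to $P$ and glue them crosswise. The result is a double covering branched exactly at these two points.
\end{proof}

\end{document}
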